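\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{notation}[subsubsection]{Notation}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hur}{Hur}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fg}{\mathfrak g}
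\newcommand{\hm}[1]{\langle #1\rangle}

\title{The slope of the stable range for dihedral group Hurwitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Landesman and Levy proved that each component of the Hurwitz space for the dihedral group of order $2\ell$ has the rational homology of configuration space in a range $n>iI+J$. We show that one can take $I=7/5$ when $\ell=7$, and that this is optimal. For every prime $\ell\geq 11$ one can take $I=5/4$, while no $I<\ell/(\ell-2)$ is possible.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\ell$ be an odd prime, $G$ the dihedral group of order $2\ell$, and $c\subset G$ its set of involutions. Write $\Hur_n$ for the homotopy quotient of $c^n$ by the Hurwitz action of the braid group $B_n$. It is a finite covering space of the space $\Conf_n$ of unordered configurations of $n$ points in the disc. Landesman and Levy \cite[Theorem 1.0.1]{LLb} found constants $I$ and $J$, depending on $\ell$, such that
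\begin{equation}\label{eq:range}
H_i(Z,\Q)\to H_i(\Conf_n,\Q)\ \text{ is an isomorphism for $n>iI+J$}
\end{equation}
and every component $Z\subset\Hur_n$. The number $1/I$ is the \emph{slope} of this range. We ask how large the slope can be.

\begin{theorem}\label{thm:main}
Let $\ell\geq 7$ be prime.
\begin{enumerate}
\item Put $I=7/5$ if $\ell=7$ and $I=5/4$ if $\ell\geq 11$. Then \eqref{eq:range} holds for some $J$ depending only on $\ell$.
\item If $I<\ell/(\ell-2)$, then \eqref{eq:range} fails for every $J$.
\end{enumerate}
In particular, the optimal slope for the dihedral group of order $14$ is $5/7$.
\end{theorem}

The slope controls the error term in the $\Z/\ell\Z$ moment of the Cohen--Lenstra heuristics over $\F_q(t)$. By the trace formula argument of \cite[\S5]{LLa} and \cite[\S1.1.1]{Ma}, which we do not repeat, slope $s$ gives an error $O((q^n)^{-s/2+\epsilon})$ once $q$ is large in terms of $\ell$ and $\epsilon$. Hough \cite{Hough} predicts a secondary term with exponent $-\frac12+\frac1\ell$ over $\Q$, which corresponds to slope $1-2/\ell$. Theorem~\ref{thm:main} reaches this exponent for $\ell=7$ and gives the exponent $-2/5$ for all larger $\ell$.

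\begin{remark}
Stability in a linear range is due to Ellenberg, Venkatesh and Westerland \cite{EVW}. The stable homology was determined in \cite{LLa,LLb}, and for general Hurwitz spaces in \cite{LLc}. The closest earlier work on the slope is by Ma \cite{Ma}, who shows that finite homology computations give slopes converging to the optimal one. He obtains slope $1/5$ for every $\ell$, and for $\ell=7$ the exponent $-1/4$, which corresponds to slope $1/2$. Our argument uses no machine computation.
\end{remark}

\begin{remark}
We do not determine the optimal slope for $\ell\geq11$. We only place it between $4/5$ and $1-2/\ell$. Our method would reach $1-2/\ell$ if the non-vanishing of squares that we prove in weights $1$ and $3$ could be extended to all odd weights below $\ell/2$. We have not been able to do this.
\end{remark}

\subsection{Proof outline}
By \cite{ETW}, the homology of Hurwitz space is the Ext algebra of a quantum shuffle algebra. We reduce this algebra modulo $\ell$ and filter it by polynomial degree, a degeneration used by Heckenberger, Meir and Vendramin \cite{HMV} to study Nichols algebras. A second filtration breaks the result into Hopf superalgebras $\cH_\theta$, one for each rational $\theta\in[0,\ell-1]$. This step is modelled on the PBW bases of Kharchenko \cite{Kha} and the slope subalgebras of Negu\c t \cite{Neg}. The two extreme values of $\theta$ account for the stabilization maps.

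Each $\cH_\theta$ degenerates further to a supercommutative algebra. There an even generator of weight $n$ contributes a periodic family of slope at least $1-2/(\ell n)$, and an odd generator contributes one of slope $1-1/n$. Odd generators have odd weight. The heart of the paper is to show that, for $0<\theta<\ell-1$, those of weights $1$ and $3$ have nonzero squares in $\cH_\theta$ in a strong sense. This removes their families and leaves slope $\min(4/5,1-2/\ell)$. Part (2) comes from an element of weight $1$ whose $\ell$th power vanishes.

\subsection{Outline of paper}
Section~\ref{sec:notation} sets up the shuffle algebra. Section~\ref{sec:rays} constructs the algebras $\cH_\theta$ and gives a criterion, in terms of squares, for their Ext algebras to have a vanishing line. We verify it for primitive elements in Section~\ref{sec:primitive} and for the remaining elements in Section~\ref{sec:integral}. Section~\ref{sec:range} proves Theorem~\ref{thm:main}.

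\section{Notation for Hurwitz spaces and shuffle algebras}\label{sec:notation}

\begin{notation}
Throughout, $\ell\geq7$ is prime, $k=\overline\F_\ell$, and $d=\min(5,\ell/2)$. Identify $c$ with $\F_\ell$ so that conjugation by $h$ is $z\mapsto 2h-z$. Let $R=\bigoplus_nH_0(\Hur_n,\Q)$, with generators $[g]$ for $g\in\F_\ell$, and put
\[
V=\sum_g[g],\qquad U=[0]^2+\ell\sum_g[g]^2 .
\]
\end{notation}

\begin{lemma}\label{lem:U}
Left and right multiplication by $U$ agree on $\bigoplus_nH_*(\Hur_n,\Q)$, and $U\colon R_n\to R_{n+2}$ is bijective for large $n$.
\end{lemma}
\begin{proof}
A pair of branch points with monodromy $(g,g)$ can be dragged past all the others without changing any monodromy. This gives the first claim. For large $n$, the components of connected covers are classified by their boundary monodromy \cite[\S2]{LLb}. Every $[g]^2$ therefore induces the same bijection on them, and $U$ acts on their span as $1+\ell^2$ times this bijection. The other components are the $[g]^n$, and modulo connected covers $U$ sends $[g]^n$ to a nonzero multiple of $[g]^{n+2}$.
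\end{proof}

\begin{notation}\label{not:shuffle}
Let $\cA_n$ be the group of functions $\F_\ell^n\to\Z$. We call $n$ the \emph{weight}. For $u\in\cA_n$ and $v\in\cA_{n'}$ set
\begin{equation}\label{eq:product}
(u*v)(z_1,\dots,z_{n+n'})=\sum_S\sgn(S)\,u\big((z'_t)_{t\in S}\big)\,v\big((z_t)_{t\notin S}\big).
\end{equation}
Here $S$ runs over the $n$-element subsets of $\{1,\dots,n+n'\}$. If $t_1<\dots<t_{m_t}$ are the positions below $t$ that are not in $S$, then $z'_t=2z_{t_1}-2z_{t_2}+\dots+(-1)^{m_t}z_t$, and $\sgn(S)=\prod_{t\in S}(-1)^{m_t}$. This makes $\cA=\bigoplus\cA_n$ the quantum shuffle algebra of $c$.

We mostly use the coordinates $y_1=z_1$ and $y_t=z_t-z_{t-1}$. Write $S=\{i_1<i_2<\cdots\}$, let $\{j_1<j_2<\cdots\}$ be its complement, and put $i_0=j_0=0$. In these coordinates the $r$th arguments of $u$ and of $v$ in the $S$-summand are
\begin{equation}\label{eq:arguments}
\sum_{i_{r-1}<t\leq i_r}(-1)^{m_t}y_t\qquad\text{and}\qquad\sum_{j_{r-1}<t\leq j_r}y_t .
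\end{equation}
\end{notation}

Let $\Omega$ be the dual of the reduced bar complex of $\cA$, graded by cohomological degree $s$ and weight $n$. By \cite[Theorems 1.3 and 3.3]{ETW}, see also \cite[\S4]{LLb},
\begin{equation}\label{eq:ETW}
H_i(\Hur_n,\Q)\cong\Ext^{n-i,n}_{\cA\otimes\Q}(\Q,\Q)=H^{n-i,n}(\Omega\otimes\Q),
\end{equation}
and multiplication by $[g]$ corresponds to multiplication by the functional $u\mapsto u(g)$ on $\cA_1$. We thus view $U$ and $V$ as cocycles in $\Omega$.

\begin{definition}
A bigraded vector space $E$ is \emph{$e$-bounded with constant $C$} if $E^{s,n}=0$ whenever $s>n/e+C$. It is \emph{$e$-bounded} if this holds for some $C$.
\end{definition}

Constants add under tensor products. All our complexes have finite rank in each weight, so the dimensions of their cohomology can only increase on passing from $\Q$ to $k$, or to an associated graded complex. We write $\Ext_B$ for $\Ext_B(k,k)$.

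\section{Decomposing the shuffle algebra into rays}\label{sec:rays}

\subsection{The algebras $\cH_\theta$}
The substitutions \eqref{eq:arguments} are linear. Hence polynomial degree defines an algebra filtration on $\cA\otimes k$, where $\cA_n\otimes k=k[y_1,\dots,y_n]/(y_t^\ell-y_t)$. The associated graded algebra is
\[
\bar\cA=\bigoplus_nk[y_1,\dots,y_n]/(y_1^\ell,\dots,y_n^\ell),
\]
with product given by the same formulas. For a monomial $u=y_1^{e_1}\cdots y_n^{e_n}$ put $p_u(t)=e_1+\dots+e_t$. Write $u|v$ for concatenation of exponent sequences, extended bilinearly.

\begin{lemma}\label{lem:cut}
Let $u=u_1|u_2$ and $v=v_1|v_2$ be monomials, with $u_1$ of weight $i$ and $v_1$ of weight $t-i$. Consider the summands of $u*v$ with $|S\cap[1,t]|=i$. Every monomial $w$ in them satisfies $p_w(t)\geq p_u(i)+p_v(t-i)$, and the terms with equality add up to
\[
(-1)^{\wt v_1\,(\wt u_2+\deg u_2)}\,(u_1*v_1)|(u_2*v_2).
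\]
\end{lemma}
\begin{proof}
By \eqref{eq:arguments}, the argument attached to a position involves only the variable at that position and earlier ones. This gives the inequality. The terms with equality arise by setting $y_1,\dots,y_t$ to zero in the arguments attached to positions beyond $t$. The sign records the contribution of $v_1$ to $\sgn(S)$ and to the signs in \eqref{eq:arguments}.
\end{proof}

\begin{definition}
Let $\theta\in[0,\ell-1]$ be rational. The \emph{heights} of a monomial $u$ of weight $n$ and degree $n\theta$ are $h_t=p_u(t)-t\theta$, so that $h_0=h_n=0$. Let $\cH_\theta$ be spanned by the monomials with all $h_t\geq0$. Let $P\subset\cH_\theta$ be spanned by the monomials of positive weight with $h_t>0$ for $0<t<n$. Concatenation identifies $\cH_\theta$ with $\bigoplus_rP^{\otimes r}$, and we let $\Delta$ be deconcatenation. A homogeneous element of $\cH_\theta$ is \emph{odd} if its weight is odd and its degree is even. Otherwise it is \emph{even}.
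\end{definition}

\begin{lemma}\label{lem:rays}
Each $\cH_\theta$ is a subalgebra of $\bar\cA$, and $\Delta$ makes it a Hopf superalgebra with primitive elements $P$. There is an algebra filtration on $\bar\cA$, defined by a function on monomials, whose associated graded is the tensor product of the $\cH_\theta$, twisted by signs. The Ext algebra of this associated graded is $\bigotimes_\theta\Ext_{\cH_\theta}$, twisted by signs.
\end{lemma}
\begin{proof}
The first sentence follows from Lemma~\ref{lem:cut}, whose sign is the Koszul sign when $u_2,v_1\in\cH_\theta$.

For a monomial $u$, let $\hat p_u$ be the greatest convex minorant of $p_u$, and let $\nu(u)$ be the sum of the squares of its increments $\hat p_u(t)-\hat p_u(t-1)$. Cutting at the vertices of $\hat p_u$ writes $u$ uniquely as a concatenation of monomials from $\cH_{\theta_1},\dots,\cH_{\theta_r}$ with $\theta_1<\dots<\theta_r$.

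Let $f(t)=\min_i(\hat p_u(i)+\hat p_v(t-i))$. This is the convex function whose increments are those of $\hat p_u$ and $\hat p_v$ together. A monomial $w$ in $u*v$ has $\hat p_w\geq f$, with the same endpoints. By Karamata's inequality $\nu(w)\leq\nu(u)+\nu(v)$, with equality exactly when $\hat p_w=f$. At a vertex of $f$ the minimizing $i$ is unique. Applying Lemma~\ref{lem:cut} at every vertex shows that, in the associated graded for $\nu$, the factors of $u$ and $v$ with the same $\theta$ are multiplied together, up to a bicharacter with values $\pm1$. The last statement is the K\"unneth formula.
\end{proof}

\subsection{Supercommutative degenerations}
Fix $\theta$ and write $\cH=\cH_\theta$. We often omit the symbol $*$. Unless stated otherwise, brackets are supercommutators.

Let $\fp\subset P$ be a graded Lie sub-superalgebra. Give $\fp$ \emph{level} $1$ and $P/\fp$ level $2$, and let $F_\bullet$ be the resulting increasing filtration of $\cH=\bigoplus P^{\otimes r}$.

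\begin{lemma}\label{lem:level}
$F_\bullet$ is a Hopf filtration and $\gr\cH$ is supercommutative. If $\fg$ denotes the space of indecomposables of $\gr\cH$, then
\begin{equation}\label{eq:E}
\Ext_{\gr\cH}=\Sym(\fg_{\rm odd}^*)\otimes\Lambda(\fg_{\rm even}^*)\otimes\Sym(W),
\end{equation}
where $\fg^*=\Ext^1$, and $W\subset\Ext^2$ lies in weights at least $\ell$.
\end{lemma}
\begin{proof}
Let $\mu(u,v)$ be the component of $uv$ in $P$. Since $\Delta$ is multiplicative,
\[
uv=\sum\pm\,\mu(u_1,v_1)|\cdots|\mu(u_r,v_r),
\]
summed over all deconcatenations $u=u_1|\cdots|u_r$ and $v=v_1|\cdots|v_r$, with empty factors allowed. If one argument is empty, $\mu$ is the projection to $P$. Otherwise the arguments have total level at least $2$, while $\mu$ has level at most $2$. So $F_\bullet$ is multiplicative. The only part of the second kind that survives in $\gr\cH$ is $\fp\otimes\fp\to P/\fp$, which is supersymmetric because $[\fp,\fp]\subset\fp$. Thus $\gr\cH$ is supercommutative.

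By Borel's theorem \cite[Theorem 7.11]{MM}, $\gr\cH$ is a tensor product of exterior algebras on odd generators and algebras $k[x]$ or $k[x]/(x^{\ell^r})$ on even generators. This gives \eqref{eq:E}.
\end{proof}

Taking $\fp=P$, we see that $\Ext_{\cH_\theta}$ is $d$-bounded with constant $0$ if $\theta$ has denominator at least $5$. In general the only obstruction to $d$-boundedness in \eqref{eq:E} comes from odd generators of weights $1$ and $3$.

\subsection{A criterion for a vanishing line}
Let $D_m\subset\cH$ be spanned by the products $uv$ of elements of positive weight whose levels have sum at most $m$. The next proof uses Carlson's technique of tensoring cones of cohomology classes \cite{Car}.

\begin{proposition}\label{prop:criterion}
Suppose $\fp$ can be chosen so that every nonzero odd class in $\fg$, homogeneous of weight $1$ or $3$ and of level $m$, has a representative $Y\in F_m$ with $Y^2\notin D_{2m-1}$. Then $\Ext_\cH$ is $d$-bounded.
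\end{proposition}
\begin{proof}
For $n\in\{1,3\}$ and $1\leq m\leq 3$, choose a basis of the functionals $\phi$ on the weight $2n$ part of $\cH$ that vanish on $D_{2m-1}$. Each gives a $2$-coboundary $q(u,v)=\phi(uv)$, which induces a $2$-cocycle $\bar q$ of level $2m$ on $\gr\cH$. Call these $q_1,\dots,q_r$.

We first claim that the Koszul homology of $\bar q_1,\dots,\bar q_r$ on $\Ext_{\gr\cH}$ is $d$-bounded. Write \eqref{eq:E} as $E'\otimes E''$, where $E'$ is generated by the classes in $\fg^*$ of weight at most $5$. Then $E''$ is $d$-bounded with constant $0$. Each $\bar q_j$ lies in $E'$, as its weight is at most $6<\ell$. Modulo nilpotents, $E'$ is the ring of functions on the odd part of $\fg$ in weights $1,3,5$. Restricting along $k[x]/(x^2)\to\gr\cH$ shows that $\bar q_j$ takes the value $\phi_j(Y^2)$ at the class of an odd element $Y$ of the corresponding weight and level.

At a common zero of the $\bar q_j$, the component of weight $1$ vanishes, by the hypothesis for $n=1$. The $\bar q_j$ of weight $6$ then depend only on the component of weight $3$. They are homogeneous for the level, so the top level part of that component is also a common zero, and it vanishes by hypothesis. By the Nullstellensatz, the coordinates of weights $1$ and $3$ act nilpotently on the Koszul homology of $E'$. This homology is therefore finitely generated over the polynomial ring on the coordinates of weight $5$. The claim follows.

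Now let $\tilde\cH=\bigoplus F_m\hbar^m$ be the Rees Hopf superalgebra over $k[\hbar]$. Each $\hbar^{-2m}q_j$ is a $2$-cocycle on $\tilde\cH$ reducing to $\bar q_j$ at $\hbar=0$. View it as an endomorphism of degree $2$ of the trivial module in the derived category, and let $K$ be the tensor product of the cones of these $r$ maps. In each weight, $\operatorname{RHom}_{\tilde\cH}(k[\hbar],K)$ is a perfect complex of graded $k[\hbar]$-modules. The cohomology of its fiber at $0$ is the abutment of a spectral sequence starting from the Koszul homology above, so it is $d$-bounded. By semicontinuity the same holds for the fiber at $1$. There every $q_j$ is a coboundary, so that cohomology is a sum of shifted copies of $\Ext_\cH$.
\end{proof}

\section{Squares of primitive elements}\label{sec:primitive}

The aim of this section is the following result, proved in \S\ref{sub:primitive}.

\begin{proposition}\label{prop:primitive}
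Let $0<\theta<\ell-1$. If $Y\in P$ is nonzero and odd, of weight $1$ or $3$, then $Y^2\neq0$.
\end{proposition}

\subsection{Two tools}
For $E=y_1^m$ and $Y$ of weight $n$, formula \eqref{eq:arguments} reads
\begin{equation}\label{eq:letter}
\begin{aligned}
EY&=\sum_{i=1}^{n+1}(-1)^{i-1}(y_1-y_2+\dots\pm y_i)^m\,Y(y_1,\dots,y_{i-1},y_i+y_{i+1},y_{i+2},\dots),\\
YE&=\sum_{i=1}^{n+1}(-1)^{n+1-i}(y_1+\dots+y_i)^m\,Y(y_1,\dots,y_{i-1},y_i-y_{i+1},-y_{i+2},\dots),
\end{aligned}
\end{equation}
where the last factor is $Y(y_1,\dots,y_n)$ for $i=n+1$.

\begin{lemma}\label{lem:mirror}
There is a linear bijection $\Psi$ of $\bar\cA$ which preserves weight, carries $\cH_\theta$ onto $\cH_{\ell-1-\theta}$, and satisfies $\Psi(uv)=\pm\Psi(v)\Psi(u)$ for homogeneous $u,v$.
\end{lemma}
\begin{proof}
Use the coordinates $z_t$. The change of coordinates is triangular, so $\cH_\theta$ has the same description in terms of monomials in the $z_t$. The summands of \eqref{eq:product} are the positive braid lifts of shuffles, with sign, for the braid generators
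\[
\sigma_i=\epsilon_{i+1}\tau_i\exp(2z_{i+1}\partial_i).
\]
Here $\epsilon_t$ negates $z_t$, $\tau_i$ exchanges $z_i$ and $z_{i+1}$, and the exponential is truncated before degree $\ell$.

On $k[z]/(z^\ell)$, the map $\Phi(z^e)=e!\,z^{\ell-1-e}$ satisfies $\Phi\partial=z\Phi$, $\Phi z=-\partial\Phi$ and $\Phi\epsilon=\epsilon\Phi$. In weight $n$, let $\Psi$ apply $\Phi$ in every variable, then reverse the variables, and then negate those of odd index. The first two steps conjugate $\sigma_{n-i}$ to $\epsilon_i\tau_i\exp(-2z_{i+1}\partial_i)$, and the third conjugates this to $\sigma_i$. Reversal exchanges $(n,n')$-shuffles with $(n',n)$-shuffles, which gives the product formula. Finally, $\Psi$ reverses the sequence of heights of a monomial in the $z_t$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:primitive}}\label{sub:primitive}
In weight $1$, $\theta$ is an even integer and
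\begin{equation}\label{eq:asquare}
y_1^\theta*y_1^\theta=y_1^\theta\big((y_1+y_2)^\theta-(y_1-y_2)^\theta\big)=2\theta\,y_1^{\theta+1}y_2^{\theta-1}+\cdots\neq0.
\end{equation}
So let $Y$ have weight $3$. Each of its monomials has two interior heights $h_1,h_2>0$.

\medskip\noindent\emph{Case 1: every monomial of $Y$ has $\max(h_1,h_2)\geq1$.}
This is automatic when $\theta\in\Z$. Let $M$ be the least value of $\max(h_1,h_2)$. Among the monomials attaining it, choose $w=y_1^{e_1}y_2^{e_2}y_3^{e_3}$ with $h_1+h_2$ minimal, and let $\gamma$ be its coefficient. Let $w'$ be the monomial with exponents
\[
(e_1,e_2,e_3+1,e_1-1,e_2,e_3),
\]
whose interior heights are $(h_1,h_2,1,h_1,h_2)$. It is a nonzero element of $\bar\cA$ because $e_3<\theta<e_1$.

Suppose $w'$ occurs in the $S$-summand of $uv$, for monomials $u,v$ of $Y$. By Lemma~\ref{lem:cut}, the heights of $u$ and $v$ are at most $M$, so both have maximal height $M$. If $|S\cap[1,3]|$ is $1$ or $2$, then the first height of one of them and the second height of the other have sum at most $1$. For $\theta\in\Z$ this is impossible. For $\theta\notin\Z$ we have $M>1$, and first and second heights are incongruent modulo $\Z$. So $u$ and $v$ attain $M$ at the same index, and it is again impossible.

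Thus $S$ is $\{1,2,3\}$ or $\{4,5,6\}$, and minimality forces $u=v=w$. By \eqref{eq:arguments}, each of these two summands contributes $e_1$. The coefficient of $w'$ in $Y^2$ is therefore $2e_1\gamma^2\neq0$.

\medskip\noindent\emph{Case 2: $Y$ has a monomial with both heights less than $1$.}
Then $\theta\notin\Z$. By Lemma~\ref{lem:mirror} we may assume $\theta=m-\frac13$, returning to Case 1 if $\Psi(Y)$ falls under it. Here $m$ is odd and $0<m<\ell$. All monomials of $Y$ have $h_1\geq\frac13$ and $h_2\geq\frac23$, and $w=y_1^my_2^my_3^{m-1}$ occurs in $Y$. We scale its coefficient to $1$. Put $E=y_1^m$, and in this case let $[\ ,\ ]$ be the ordinary commutator. Suppose $Y^2=0$.

Extract the coefficient of $y_5^my_6^{m-1}$ in $Y^2$. The height at $t=4$ is then $\frac13$, which rules out $|S\cap[1,4]|=2$. By Lemma~\ref{lem:cut}, the other two possibilities contribute $YE$ and $-EY$. Hence $[E,Y]=0$.

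By \eqref{eq:letter}, the coefficient of $y_1^my_2^my_3^my_4^{m-1}$ in $[E,Y]$ comes only from $w$, and equals $2(1+1+1-m)$. So $m=3$.

We next determine $Y$. For $u$ divisible by $y_1^3$, let $\partial u$ be the coefficient of $y_1^3$, with the variables renumbered. For two such elements, Lemma~\ref{lem:cut} gives
\[
\partial(uv)=(\partial u)v+(-1)^{\wt u+\deg u}\,u\,\partial v .
\]
Both $Y$ and $\partial Y$ are divisible by $y_1^3$, and $\partial^2Y=y_1^2$. Applying $\partial$ twice to $[E,Y]=0$ yields
\[
2Y+[E,\partial Y]=0,\qquad 4\,\partial Y+[E,y_1^2]=0 .
\]
From \eqref{eq:letter} we get $[E,y_1^2]=-4y_1^3y_2^2$, and then
\[
Y=-\tfrac12[E,y_1^3y_2^2]=y_1^3y_2^3y_3^2-6y_1^5y_2y_3^2+12y_1^4y_2^3y_3+2y_1^6y_2y_3 .
\]
Finally consider the coefficient of $y_1^5y_2y_3^3y_4^2$. The four terms of $EY$ in \eqref{eq:letter} contribute $3,3,-6,18$, and those of $YE$ contribute the negatives of these. So its coefficient in $[E,Y]$ is $36$. As $\ell\geq7$, neither this number nor this monomial vanishes, a contradiction. \qed

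\section{Squares on the integral rays}\label{sec:integral}

When $\theta$ is an integer there are also odd generators of weight $3$ that are not primitive. We treat them now.

\begin{proposition}\label{prop:integral}
If $\theta$ is an even integer with $2\leq\theta\leq\ell-3$, then $\cH_\theta$ satisfies the hypothesis of Proposition~\ref{prop:criterion}.
\end{proposition}

The proof is given in \S\ref{sub:integral}, after we have computed some commutators.

\begin{notation}
Write $\hm{h_1\cdots h_{n-1}}$ for the monomial with the given interior heights. Let $P_n$ be the weight $n$ part of $P$. Put $a=y_1^\theta$ and $b=a^2/(2\theta)$. By \eqref{eq:asquare}, $b$ is $\hm1$ plus a combination of the $\hm h$ with $h\geq3$.

Let $\cI$ be spanned by the monomials having some height at least $2$. It is a Hopf ideal by Lemma~\ref{lem:cut}. The primitive elements of $\cH/\cI$ are spanned by the $p_n=\hm{1\cdots1}$, one in each weight $n$, with $p_1=a$.
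\end{notation}

\subsection{Commutators with $a$}
Put $r_t=y_t/y_{t+1}$, so that multiplying a monomial by $r_t$ raises $h_t$ by one. Let $u$ be a monomial of weight $n$, with exponents $e_i$ and heights $h_i$. Let $u^{(i)}$ be obtained by inserting the exponent $\theta$ in position $i$; this repeats the height $h_{i-1}$. Then \eqref{eq:letter} becomes
\begin{equation}\label{eq:ada}
\tfrac12[a,u]=\sum_{i=1}^{n+1}(-1)^{i-1}u^{(i)}\Big\{(1-r_{i-1}+r_{i-2}r_{i-1}-\cdots)^\theta(1+r_i)^{e_i}\Big\}.
\end{equation}
Here $e_{n+1}=0$, and the braces retain the terms whose total degree in the $r_t$ is not congruent to $h_{i-1}$ modulo $2$. In particular, $[a,-]$ changes the parity of the sum of the heights. For $n\geq2$ we read off that, in $\cH/\cI$,
\begin{equation}\label{eq:apn}
[a,p_n]=0\ \text{ for $n$ even},\qquad[a,p_n]=2(2\theta+1)\,p_{n+1}\ \text{ for $n$ odd}.
\end{equation}

Define functionals in weight $4$, in terms of the basis dual to the monomials, by
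\[
\psi_1=-(\theta+2)\hm{211}^*+(\theta+1)\big(\hm{121}^*-\hm{112}^*\big),\qquad
\psi_2=(\theta+2)\hm{221}^*-\theta\hm{122}^*.
\]
The five monomials involved are nonzero because $2\leq\theta\leq\ell-3$.

\begin{lemma}\label{lem:psi}
Let $Y=\lambda(a|b-b|a)+v$, where $\lambda\in k$ and $v\in P_3$. Let $\alpha$ be the coefficient of $\hm{11}$ in $v$. Then
\[
\psi_1([a,Y])=4\lambda\,\theta(\theta+1)(2\theta+1),\qquad\psi_2([a,Y])=2\alpha\,\theta(\theta+2)^2 .
\]
Both functionals vanish on $[P_2,P_2]$.
\end{lemma}
\begin{proof}
Monomials with a height at least $3$ contribute nothing. By parity, the only relevant coefficients of $\frac12[a,u]$ are the following, which we read from \eqref{eq:ada}:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
u&\hm{211}&\hm{121}&\hm{112}\\\hline
\hm{01}&-\frac12\theta(\theta^2-1)&\frac12\theta^2(\theta+1)+2\theta&0\\
\hm{10}&\theta(\theta+1)&\frac12\theta^2(\theta-1)&-\frac12\theta(\theta-1)(\theta-2)\\
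\hm{21}&\theta+1&\theta+2&0\\
\hm{12}&0&\theta&\theta
\end{array}
\]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc}
u&\hm{221}&\hm{122}\\\hline
\hm{11}&\theta(\theta+2)&0\\
\hm{22}&\theta&\theta+2
\end{array}
\]
The functional $\psi_1$ kills the rows $\hm{21}$ and $\hm{12}$, and takes the value $2\theta(\theta+1)(2\theta+1)$ on the difference of the first two rows. The functional $\psi_2$ kills the row $\hm{22}$. This gives the two formulas.

We have $P_2=kb\oplus(P_2\cap\cI)$. For $u\in P_2\cap\cI$, the element $2\theta[b,u]=[a,[a,u]]$ has the form $[a,v]$ with $v\in P_3\cap\cI$, so both functionals kill it. Since $\hm2$ commutes with itself, every monomial in a commutator of two elements of $P_2\cap\cI$ has a height at least $3$.
\end{proof}

The value $\theta=(\ell-1)/2$, where $2\theta+1=0$ in $k$, needs one more computation. It occurs only when $\ell\equiv1\bmod4$.

\begin{lemma}\label{lem:special}
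Suppose $2\theta+1=0$ in $k$, and put $\eta=\hm{01}-\hm{10}$. In $\cH/\cI$, neither $p_3^2$ nor $\eta^2$ lies in the span of $ap_5$, $p_5a$, $p_2p_4$, $p_4p_2$ and $p_2^3$.
\end{lemma}
\begin{proof}
We work in $\cH/\cI$, where $a^2=2\theta p_2$. By \eqref{eq:apn}, $ap_5=-p_5a$ and $p_2p_4=p_4p_2$. The elements $ap_5$, $p_2p_4$, $p_2^3$ and $p_6$ are linearly independent, as their leading terms in $\bigoplus P^{\otimes r}$ show. It thus suffices to prove that each square is a nonzero multiple of $p_6$ plus a multiple of $p_2^3$. Case 1 of \S\ref{sub:primitive} gives $p_3^2=2(\theta+1)p_6$.

Since $\eta=a|p_2-p_2|a$, the element $[a,\eta]$ is primitive. Its coefficient on $p_4$ vanishes by parity. So $\eta$ anticommutes with $a$ and commutes with $p_2$. Put $\zeta=\hm{01}$. Formula \eqref{eq:letter} gives $ap_2=\hm{01}+\hm{10}$, whence
\[
2\zeta=\eta+ap_2,\qquad4\zeta^2=\eta^2+2\theta p_2^3,\qquad[a,\zeta]=2\theta p_2^2 .
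\]
Squaring $\Delta\zeta=\zeta\otimes1+1\otimes\zeta+a\otimes p_2$ shows that $\zeta^2-\frac{2\theta}3p_2^3$ is primitive. So it equals $\kappa p_6$ for some $\kappa$, and we must show $\kappa\neq0$.

We compute coefficients of $p_6$ from \eqref{eq:arguments}. In $\zeta^2$, consider a summand in which position $1$ belongs to a given factor. To raise the heights at $t=1,2$ to $1$ without producing a height $2$, positions $2,3,4$ must belong to the other factor, the given factor, and the given factor, in that order. So only $S=\{1,3,4\}$ and $S=\{2,5,6\}$ contribute, and each gives $-\theta(\theta+1)^2$.

Next, $p_2^2=2\,p_2|p_2$, because the contributions $\pm(\theta+1)$ to $p_4$ cancel. In $(p_2|p_2)p_2$ only $S=\{1,2,5,6\}$ contributes to $p_6$, and it gives $-(\theta+1)^2$. Therefore
\[
\kappa=-2\theta(\theta+1)^2+\tfrac43\theta(\theta+1)^2=-\tfrac23\theta(\theta+1)^2\neq0 .\qedhere
\]
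\end{proof}

\subsection{Proof of Proposition~\ref{prop:integral}}\label{sub:integral}
We choose $\fp$ as follows.
\begin{itemize}
\item If $2\theta+1\neq0$ in $k$, let $\fp_4=P_4\cap\ker\psi_1$, and $\fp_n=P_n$ for $n\neq4$.
\item If $2\theta+1=0$ in $k$, let $\fp_1=P_1$, $\fp_2=P_2$, $\fp_4=P_4\cap\cI\cap\ker\psi_2$, and $\fp_n=P_n\cap\cI$ for all other $n$.
\end{itemize}
In both cases $\fp$ is closed under brackets, by Lemma~\ref{lem:psi} and the relation $[a,b]=0$.

Classes of level $1$ are represented by primitive elements, and $D_1=0$. So Proposition~\ref{prop:primitive} handles them. In weight $3$, the elements $a|a|a$ and $a|u+u|a$ for $u\in P_2$ are products in $\gr\cH$, modulo $P_3$. The remaining classes therefore have level $2$ and are represented by
\[
Y=a|u-u|a+v,\qquad u\in P_2,\quad v\in P_3,
\]
where $u\neq0$ or $v\notin\fp_3$. We must show that $Y^2\notin D_3$. Note that
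\begin{equation}\label{eq:deltaY}
\Delta Y=Y\otimes1+1\otimes Y+a\otimes u-u\otimes a .
\end{equation}

Let $\cL_m$ be the space of functionals on $\cH$ that vanish on $F_{m-1}+D_m$. These are the functionals that induce primitive elements of level $m$ in the dual of $\gr\cH$. Hence $[\cL_m,\cL_{m'}]\subset\cL_{m+m'}$ for the convolution product, and every element of $\cL_3$ kills $D_3$. Any functional of weight $2$ lies in $\cL_1$.

\medskip\noindent\emph{Step 1: $u\notin kb$.}
Choose functionals $\beta,\chi$ of weight $2$ with $\beta(b)=\chi(u)=1$ and $\beta(u)=\chi(b)=0$. Then
\[
\phi=[[\beta,\chi],\chi]=\beta\chi\chi-2\chi\beta\chi+\chi\chi\beta\in\cL_3 .
\]
By \eqref{eq:deltaY}, the component of weight $(2,2,2)$ in the iterated coproduct of $Y^2$ is
\[
2\big(a^2\otimes u\otimes u-u\otimes a^2\otimes u+u\otimes u\otimes a^2\big).
\]
So $\phi(Y^2)=16\theta\neq0$.

\medskip\noindent\emph{Step 2: $u=b$ and $[a,Y]\notin\fp_4$.}
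By \eqref{eq:deltaY}, $[a,Y]$ is primitive. A primitive element of $D_2$ is a sum of brackets of elements of $\fp$, so $P\cap(F_1+D_2)=\fp$. Hence there is $\psi\in\cL_2$ of weight $4$ with $\psi([a,Y])\neq0$. The components of $\Delta(Y^2)$ of weights $(4,2)$ and $(2,4)$ are
\[
([a,Y]+2\theta b^2)\otimes b\qquad\text{and}\qquad b\otimes(-[a,Y]+2\theta b^2).
\]
If $\beta(b)=1$, then $\phi=[\psi,\beta]\in\cL_3$ satisfies $\phi(Y^2)=2\psi([a,Y])\neq0$.

\medskip\noindent\emph{Step 3: the remaining elements.}
If $2\theta+1\neq0$, then $\fp_3=P_3$ forces $u\neq0$. By Lemma~\ref{lem:psi}, Steps 1 and 2 cover every such $Y$ up to a scalar.

If $2\theta+1=0$, the formula for $\psi_2$ in Lemma~\ref{lem:psi} shows that any remaining $Y$ is, up to a scalar, congruent modulo $\cI$ to $\eta$ or to $p_3$. In $\cH/\cI$, the positive weight part of $F_1$ is spanned by $a$ and $p_2$. The space $F_2$ is spanned by $p_5$ in weight $5$, and by $p_4$ and $p_2^2$ in weight $4$. So the image of $D_3$ in weight $6$ is the span considered in Lemma~\ref{lem:special}. That lemma gives $Y^2\notin D_3$. \qed

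\section{Computing the stable range}\label{sec:range}

\begin{theorem}\label{thm:rays}
For every rational $0<\theta<\ell-1$, the algebra $\Ext_{\cH_\theta}$ is $d$-bounded. The constant can be taken to be $0$ for all but finitely many $\theta$.
\end{theorem}
\begin{proof}
The second statement was noted after Lemma~\ref{lem:level}. For the first, we apply Proposition~\ref{prop:criterion}. If $\theta$ is an even integer, we use Proposition~\ref{prop:integral}. Otherwise every odd element of weight at most $3$ is primitive, and we use Proposition~\ref{prop:primitive} with $\fp=P$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(1)}
Let $M$ be the cone of right multiplication by $U$ on $\Omega$. Let $M'$ be the cone of left multiplication by $V$ on $M$. A two-sided cone of this kind also appears in \cite{Ma}.

Modulo $\ell$ we have $U=[0]^2$. In the monomial basis of $\cA_1\otimes k$, the functional $[0]$ is dual to $1$, and $-V$ is dual to $y_1^{\ell-1}$. So the degree filtration, followed by the filtration of Lemma~\ref{lem:rays}, induces filtrations of $M'\otimes k$. After passing to the associated gradeds, $[0]$ acts on the factor $\Ext_{\cH_0}$ of $\bigotimes_\theta\Ext_{\cH_\theta}$, and $V$ acts on the factor $\Ext_{\cH_{\ell-1}}$.

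For these two values of $\theta$, the space $P$ is spanned by a single odd element of weight $1$. So $\cH_\theta$ is the tensor product of an exterior algebra on that element and a divided power algebra on an even element of weight $2$. Its Ext algebra is the tensor product of a polynomial ring, generated by $[0]$ or $V$ respectively, and a $d$-bounded space. Together with Theorem~\ref{thm:rays}, this shows that $H^*(M'\otimes k)$ is $d$-bounded. Hence so is $H^*(M'\otimes\Q)$.

By Lemma~\ref{lem:U}, some power $V^N$ lies in $RU$, and so kills the kernel and cokernel of $U$ on $H^*(\Omega\otimes\Q)$. Thus $V^{2N}$ kills $H^*(M\otimes\Q)$. Any nonzero class in $H^*(M\otimes\Q)$ can therefore be multiplied by a bounded power of $V$ to give a nonzero class in the kernel of $V$. That class contributes to $H^*(M'\otimes\Q)$. It follows that $H^*(M\otimes\Q)$ is $d$-bounded.

By \eqref{eq:ETW}, there is then a constant $C$ such that
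\[
U\colon H_i(\Hur_n,\Q)\to H_i(\Hur_{n+2},\Q)
\]
is an isomorphism for $i<(1-1/d)n-C$. We may enlarge $C$ so that this range forces $n\geq2$. Fix $i$ and $n$ in the range. Then the numbers $\dim H_i(\Hur_{n+2t},\Q)$, $|\pi_0\Hur_{n+2t}|$ and $\dim H_i(\Conf_{n+2t},\Q)$ do not depend on $t\geq0$. Taking $t$ large and applying \cite[Theorem 1.0.1]{LLb} gives
\[
\dim H_i(\Hur_n,\Q)=|\pi_0\Hur_n|\cdot\dim H_i(\Conf_n,\Q).
\]
By transfer, $H_i(Z,\Q)\to H_i(\Conf_n,\Q)$ is surjective for each component $Z$. So all these maps are isomorphisms. Finally, $1-1/d$ equals $5/7$ for $\ell=7$ and $4/5$ for $\ell\geq11$. \qed

\subsection{A periodic resolution}
Let $\delta_g\in\cA_1$ be the indicator function of $g$, and put $x=\delta_0-\delta_1$. The identity $x^\ell=0$ below is a form of the nilCoxeter relation in Nichols algebras; see \cite{Baz}.

\begin{lemma}\label{lem:periodic}
We have $x^\ell=0$. The maps given by left multiplication by $x$ and by $x^{\ell-1}$, taken alternately, form an exact periodic complex on $\cA\otimes\Q$.
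\end{lemma}
\begin{proof}
Since $\delta_g^2=0$, up to sign $x^\ell$ is the difference of the two alternating products $\delta_0\delta_1\cdots\delta_0$ and $\delta_1\delta_0\cdots\delta_1$ of length $\ell$. Let $\partial^g$ set the last $z$-coordinate equal to $g$. By \eqref{eq:product},
\[
\partial^g(u\delta_h)=\delta_h(g)\,u-(\partial^{2h-g}u)\,\delta_h .
\]
So $\partial^g$ of a product is a signed sum of products with one factor deleted. Deleting an interior factor of an alternating product gives zero. Deleting the last factor $\delta_h$ contributes when $g=h$, and deleting the first contributes when $g=1-h$, both with sign $+$. For either product, $\partial^0$ therefore gives $\delta_0\cdots\delta_1$, $\partial^1$ gives $\delta_1\cdots\delta_0$, and the other $\partial^g$ give zero. Hence $x^\ell=0$.

Exactness can be checked modulo $\ell$ and on associated gradeds. Modulo $\ell$, the leading term of $x$ is $\bar x=y_1^{\ell-2}$, which is even and spans the weight $1$ part of $\cH_{\ell-2}$. For $\fp=P$, the algebra $\gr\cH_{\ell-2}$ is an ordinary shuffle algebra, and $k[\bar x]/(\bar x^\ell)$ is one of its tensor factors in Borel's theorem. The associated graded complex is thus exact.
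\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(2)}
We work over $\Q$. Suppose \eqref{eq:range} holds with $I<\ell/(\ell-2)$. We may assume $I>1$, and we put $e=I/(I-1)>\ell/2$. In the range \eqref{eq:range} we have $H_i(\Hur_n,\Q)=R_n\otimes H_i(\Conf_n,\Q)$, compatibly with $U$. By Lemma~\ref{lem:U}, $H^*(M)$ is $e$-bounded.

Let $N$ be the right module $\cA/x\cA$. The cobar complex computing $\Ext_\cA(N,\Q)$ is a right $\Omega$-module, with a filtration whose associated graded is $N^*\otimes\Omega$. As $N$ lies in non-negative weights, the cone of $U$ on this complex also has $e$-bounded cohomology.

By Lemma~\ref{lem:periodic}, $\Ext_\cA(N,\Q)$ is one-dimensional in the bidegrees $(2t,\ell t)$ and $(2t+1,\ell t+1)$ for $t\geq0$, and vanishes elsewhere. The element $U$ has bidegree $(2,2)$, so it acts by zero. Hence $\Ext_\cA(N,\Q)$ is itself $e$-bounded. This forces $e\leq\ell/2$, a contradiction. \qed

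\end{document}
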